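\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs for mean orders of sub-$k$-trees of $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie, McCoy, Wagner and Yap showed that the local mean order at a $k$-clique of a $k$-tree is less than twice the global mean order. We replace their computer-assisted proof by a double count and a short induction on ordinary trees. We also give short proofs of their other two theorems, which locate the maximum local mean order and bound the global mean order when no $k$-clique has degree $2$. All arguments are self-contained.
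\end{abstract}

{\small\noindent 2020 Mathematics Subject Classification: 05C05, 05C35.\\
Keywords: $k$-trees, mean subtree order, double counting.}

\section{Introduction}\label{sec:intro}

The study of the average order of a subtree of a tree goes back to Jamison~\cite{J83}, who compared the average over all subtrees with the average over those through a given vertex. Stephens and Oellermann~\cite{SO18} carried both averages over to the following class of graphs, which for $k=1$ is the class of trees.

\begin{definition}[$k$-tree]\label{def:ktree}
For a positive integer $k$, a \emph{$k$-tree} is a graph that can be built from $K_k$ in zero or more steps, each of which adds a vertex whose neighborhood is an existing $k$-clique.
\end{definition}

Given a $k$-tree $T$, write $S(T)$ for the set of its \emph{sub-$k$-trees}, that is, its subgraphs that are $k$-trees. Their number is $N(T)$, and their average number of vertices is the \emph{global mean order} $\mu(T)$. Keeping only those that contain a fixed $X\in S(T)$, we obtain in the same way $S(T;X)$, $N(T;X)$ and the \emph{local mean order} $\mu(T;X)$. A $k$-clique has \emph{degree} $d$ if it lies in exactly $d$ cliques of order $k+1$. In a \emph{$k$-star}, all added vertices are joined to the initial $K_k$.

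Cambie, McCoy, Wagner and Yap~\cite{CMWY} settled three problems from~\cite{SO18}, and our purpose is to simplify their solutions. The first extends the bounds of Vince and Wang~\cite{VW10} for trees with no vertex of degree $2$. In asymptotic statements $k$ is fixed.

\begin{restatable}{theorem}{reduced}\label{thm:reduced}
If $T$ is a $k$-tree of order $n\ge k+2$ in which no $k$-clique has degree $2$, then
\[
\frac{n+k}{2}-o_n(1)<\mu(T)<\frac{3n+k-3}{4}.
\]
Both bounds are asymptotically sharp, and $\mu(T)$ can exceed $\frac{3n}{4}$ when $k$ is large. Once $n$ is large enough, the $k$-star is the only such $k$-tree that minimizes $\mu(T)$.
\end{restatable}

In a tree, the local mean order is maximized at a vertex of degree $1$ or $2$, and both cases occur, as Wagner and Wang~\cite{WW16} showed. The second theorem of~\cite{CMWY} all but removes the latter case for larger $k$.

\begin{restatable}{theorem}{maxlocal}\label{thm:max}
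Let $k\ge2$ and let $T$ be a $k$-tree of order $n>k$. If $n\ne k+2$, then every $k$-clique $C$ maximizing $\mu(T;C)$ has degree $1$. If $n=k+2$, then $\mu(T;C)=k+1$ for all $k$-cliques $C$.
\end{restatable}

The lower bounds on $n$ in these two statements are implicit in~\cite{CMWY}. They exclude only complete graphs for which the conclusions fail.

The third theorem has the most laborious proof in~\cite{CMWY}, and it is our main concern. Its case $k=1$ is a conjecture of Jamison that was confirmed in~\cite{WW16}.

\begin{restatable}{theorem}{twice}\label{thm:twice}
For every $k\ge1$, every $k$-tree $T$ and every $k$-clique $C$ of $T$, we have $\mu(T;C)<2\mu(T)$.
\end{restatable}

\subsection{Related Results}

In~\cite{CMWY}, Theorem~\ref{thm:twice} is reduced to cliques of degree $1$ by means of Theorem~\ref{thm:max}, following the route taken for trees in~\cite{WW16}. An induction then leads to an inequality in $3k$ variables, which is checked by computer for $2\le k\le5$ and split into further cases for $k\ge6$. Our proof uses neither Theorem~\ref{thm:max} nor the result for trees, and it treats all $k$ at once. We set the $k$-cliques aside and show that the other sub-$k$-trees are both large on average (Lemma~\ref{lem:large}) and numerous (Lemma~\ref{lem:many}). The double count in the first step is akin to the known device of extending a connected subgraph toward a root; see, for instance, \cite[Lem.~4.4]{BKMO}.

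Li, Ma, Dong and Jin~\cite{LMDJ} used Kelmans operations to exclude degrees above $2$ in Theorem~\ref{thm:max}. For trees, R.~Wang~\cite{W26} obtained a simple proof of that exclusion by introducing the \emph{index} of a branch and comparing the indices of neighboring branches. We borrow this tool. Moving into a branch of largest index turns out to handle all degrees $d\ge2$ together, including the case of equality.

For Theorem~\ref{thm:reduced} we keep the plan of~\cite{CMWY}: a centroid argument in the manner of Ralaivaosaona and Wagner~\cite{RW18} for the lower bound, and a count of leaves as in Haslegrave~\cite{H14} for the upper bound. The gain here is smaller. The index replaces the results imported there from~\cite{H14} and from Luo and Xu~\cite{LX23}, as well as the enumeration used for sharpness.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:notation} encodes a $k$-tree by a tree and records the basic counting rules. Sections~\ref{sec:reduced}, \ref{sec:max} and~\ref{sec:twice} contain the proofs of Theorems~\ref{thm:reduced}, \ref{thm:max} and~\ref{thm:twice}. Each of them depends on Section~\ref{sec:notation} alone.

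\section{Notation and Definitions}\label{sec:notation}

Throughout, $T$ is a $k$-tree of order $|T|=n$, and $\ell=n-k$. We call a $(k+1)$-clique a \emph{cell}, and the $k+1$ cliques of order $k$ inside it its \emph{faces}. The \emph{incidence tree} $H=H(T)$, a version of the usual clique tree, has the cells and the $k$-cliques as nodes, and joins each cell to its faces.

A step of Definition~\ref{def:ktree} attaches to $H$ one new cell and $k$ new faces. By induction, $H$ is indeed a tree, it has $\ell$ cells and $k\ell+1$ cliques of order $k$, the union of its nodes is $T$, and the nodes containing any given vertex form a subtree. In particular, a sub-$k$-tree $X$ has $e(X):=|X|-k$ cells. Thus $\mu^\bullet(T):=\mu(T)-k$ and $\mu^\bullet(T;X):=\mu(T;X)-k$ are mean numbers of cells.

Call a subtree of $H$ \emph{closed} if it contains all faces of each of its cells. The following description will be used without further mention.

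\begin{lemma}
The map $X\mapsto H(X)$ is a bijection from $S(T)$ to the closed subtrees of $H$.
\end{lemma}

\begin{proof}
By the remarks above, $H(X)$ is a closed subtree and determines $X$. Conversely, a closed subtree can be grown from one of its $k$-cliques by repeatedly adding a cell $B$ at a face $D$ that is already present, together with the other faces of $B$. The path from any earlier node to $B$ passes through $D$, so the vertex of $B\setminus D$ lies in no earlier node. Each addition is therefore a step of Definition~\ref{def:ktree}.
\end{proof}

When $H$ is rooted and $D$ is a $k$-clique, $T_D$ denotes the sub-$k$-tree formed by $D$ and its descendants. The \emph{top} of a sub-$k$-tree is its node nearest to the root. A top other than the root is a $k$-clique, because the parent of a cell is one of its faces.

For trees, the next estimate is due to Jamison~\cite[Lem.~3.2]{J83}. We include the short argument, which also appears in~\cite{CMWY}.

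\begin{lemma}\label{lem:chain}
For $X\in S(T)$, we have $N(T;X)\ge |T|-|X|+1$ and $\mu(T;X)\le |X|+\frac{N(T;X)-1}{2}$.
\end{lemma}

\begin{proof}
Growing $X$ into $T$ one cell at a time shows that every order from $|X|$ to $|T|$ occurs in $S(T;X)$. This gives the first bound. It also shows that the $i$th smallest member has order at most $|X|+i-1$, and averaging over $i$ gives the second.
\end{proof}

Let $C$ be a face of a cell $B$. The \emph{branch} $(C,B)$ is the sub-$k$-tree formed by $C$ and the component of $H-C$ containing $B$. Let $P(C,B)$ be the number of its sub-$k$-trees that contain $B$, and let $s(C,B)\ge1$ be their mean number of cells. Following~\cite{W26}, we define the \emph{index} of the branch as
\[
\iota(C,B)=\frac{s(C,B)}{P(C,B)+1}.
\]
Lemma~\ref{lem:chain}, applied to $B$ within the branch, gives $0<\iota(C,B)\le\frac12$.

To extend $X\in S(T)$, consider all branches $(C,B)$ such that $X$ contains $C$ but not $B$. In each of them we independently add either nothing or one of $P(C,B)$ sub-$k$-trees. With the product and the sum running over these branches, we get
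\begin{equation}\label{eq:rec}
N(T;X)=\prod\bigl(1+P(C,B)\bigr),\qquad
\mu(T;X)=|X|+\sum P(C,B)\,\iota(C,B).
\end{equation}
This yields the $k$-tree form of the Index Lemma of~\cite{W26}.

\begin{lemma}\label{lem:index}
If $X\in S(T)$ contains a face $C$ of a cell $B$ but not $B$ itself, then
\[
\mu(T;X\cup B)=\mu(T;X)+\iota(C,B).
\]
In particular, $\mu(T;B)=\mu(T;C)+\iota(C,B)>\mu(T;C)$ for every face $C$ of $B$.
\end{lemma}

\begin{proof}
Requiring $B$ raises the mean contribution of the branch $(C,B)$ from $P\iota$ to $s=(P+1)\iota$, and it does not affect the other branches.
\end{proof}

\section{Forbidding $k$-cliques of degree $2$}\label{sec:reduced}

This section is devoted to
\reduced*

Here every $k$-clique has degree $1$ or is \emph{major}, meaning that its degree is at least $3$. Since $\ell\ge2$, major cliques exist. Delete the $k$-cliques of degree $1$ from $H$ to obtain a tree $H^*$. Its leaves are cells, which we call \emph{outer}; the other cells are \emph{inner}.

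Suppose that there are $L$ outer cells and $r$ major cliques. A tree with $r$ nodes of degree at least $3$ has at least $r+2$ leaves, so $L\ge r+2\ge3$. When $H^*$ is rooted at a major clique, each inner cell has a major child, so $\ell-L\le r-1$. Hence
\begin{equation}\label{eq:leaves}
L\ge\frac{\ell+3}{2}.
\end{equation}
If $H$ is rooted at a major clique $C$, write $\iota_B=\iota(D,B)$ for a cell $B$ with parent $D$. Outer cells have $\iota_B=\frac12$. Growing $C$ into $T$ and applying Lemma~\ref{lem:index} at each step gives
\begin{equation}\label{eq:sum}
\mu(T;C)=n-\sum_{B}\iota_B .
\end{equation}

\subsection{The lower bound}

We first find a clique at which the local mean order hardly exceeds the global one.

\begin{lemma}\label{lem:center}
Some major clique $C$ satisfies $\mu(T)\ge\mu(T;C)-\ell(k\ell+1)2^{-\ell/4}$.
\end{lemma}

\begin{proof}
Root $H$ at a node $x$ of $H^*$ that minimizes the sum of the distances to the outer cells. No component of $H-x$ has more than $L/2$ outer cells, since a step into it would lower that sum. As $L\ge3$, the node $x$ is a major clique or an inner cell.

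A sub-$k$-tree $Y$ not containing $x$ lies in one component $K$ of $H-x$. Let $D$ be its top. Add to $Y$ the cells on the path from $D$ to $x$, all inner cells outside $K$, and an arbitrary set of outer cells outside $K$. This produces at least $2^{L/2}$ sub-$k$-trees $X$, and each pair $(X,D)$ determines $Y=X\cap T_D$. There are at most $(k\ell+1)N(T)$ pairs in all. By~\eqref{eq:leaves}, the proportion $\varepsilon$ of sub-$k$-trees not containing $x$ is therefore at most $(k\ell+1)2^{-\ell/4}$. Moreover,
\[
\mu^\bullet(T)\ge(1-\varepsilon)\mu^\bullet(T;x)\ge\mu^\bullet(T;x)-\varepsilon\ell .
\]
By Lemma~\ref{lem:index}, any major clique $C\subseteq x$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}, lower bound]
The $k$-star has $2^\ell$ sub-$k$-trees containing its major clique, and its other sub-$k$-trees are $k\ell$ cliques of order $k$. Its global mean order is thus $k+\frac{\ell}{2}\cdot\frac{2^\ell}{2^\ell+k\ell}$, which is below $\frac{n+k}{2}$ by an amount tending to $0$.

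It remains to show that any other $T$ has $\mu(T)>\frac{n+k}{2}$ when $n$ is large. Root $H$ at the clique $C$ of Lemma~\ref{lem:center}. As $T$ is not a $k$-star, it has an inner cell; let $B$ be a deepest one. The cells below $B$ are outer cells attached to its faces, and there are $t\ge2$ of them. Hence $\iota_B=\frac{1+t/2}{2^t+1}\le\frac25$. All other indices are at most $\frac12$, so~\eqref{eq:sum} gives $\mu(T;C)\ge\frac{n+k}{2}+\frac1{10}$. The error term in Lemma~\ref{lem:center} is less than $\frac1{10}$ for large $n$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}, upper bound]
Let $B$ be an outer cell with major face $D$. Deleting the vertex of $B\setminus D$ maps $S(T;B)$ injectively to $S(T)\setminus S(T;B)$, and the other faces of $B$ are not in the image. So $B$ lies in fewer than half of all sub-$k$-trees, and~\eqref{eq:leaves} gives
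\[
\mu(T)<k+\ell-\frac L2\le\frac{3n+k-3}{4}.
\]

For sharpness we use the caterpillars of~\cite{CMWY}. Let $r\ge2$ and $D_j=\{v_j,\dots,v_{j+k-1}\}$ for $1\le j\le r$. Start from the clique $D_1$ and join $v_{j+k}$ to $D_j$ for $j=1,\dots,r-1$. Then attach outer cells until every $D_j$ has degree $3$. All other $k$-cliques have degree $1$. Since $\ell=2r+1$ and $L=r+2$, equality holds in~\eqref{eq:leaves}.

Root $H$ at the clique of Lemma~\ref{lem:center}. If an inner cell $B$ has $i$ major cliques below it, its branch has $2i+1$ cells, of which $i+1$ are outer. Thus $\iota_B\le(2i+1)2^{-i-1}$. Each $i\ge1$ occurs at most twice, so the inner cells have total index at most $\sum_{i\ge1}(2i+1)2^{-i}=5$. By~\eqref{eq:sum} and Lemma~\ref{lem:center},
\[
\mu(T)\ge n-\frac L2-5-o_n(1)=\frac{3n+k-3}{4}-5-o_n(1).
\]
This exceeds $\frac{3n}{4}$ if $k\ge24$ and $n$ is large. (The exact enumeration in~\cite{CMWY} gives $\frac73$ in place of $5$.)
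\end{proof}

\section{The largest local mean order}\label{sec:max}

This section is devoted to
\maxlocal*

By Lemma~\ref{lem:index}, the faces of a cell $B$ with the largest local mean order are those that minimize $\iota(\,\cdot\,,B)$. So it suffices to compare two indices at a well-chosen cell.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
If $n=k+2$, the orders in $S(T;C)$ are $k,k+1,k+2$ or $k,k+1,k+1,k+2$, with mean $k+1$. Now let $n$ be arbitrary, and suppose that a maximizing clique $C$ lies in exactly $d\ge2$ cells $B_1,\dots,B_d$. We must show that $n=k+2$.

Put $P_i=P(C,B_i)$ and $\iota_i=\iota(C,B_i)$. Number the cells so that $\iota:=\iota_1$ is the largest of these indices. Let $C_0=C,C_1,\dots,C_k$ be the faces of $B_1$, and let $T_j$ be the sub-$k$-tree given by the component of $H-B_1$ containing $C_j$. Set $N_j=N(T_j;C_j)$ and $m_j=\mu^\bullet(T_j;C_j)$. Applying~\eqref{eq:rec} in $T_0$, we find
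\begin{equation}\label{eq:rest}
m_0=\sum_{i=2}^d\iota_iP_i\le\iota\Bigl(\prod_{i=2}^d(1+P_i)-1\Bigr)=\iota(N_0-1),
\end{equation}
with equality only if $d=2$ and $\iota_2=\iota$. Also, $\iota N_0\ge\iota_2(1+P_2)=s(C,B_2)\ge1$.

Since $k\ge2$, we may assume that $N_1\le N_2$. Put
\[
Q=N_2\cdots N_k\ge N_1,\qquad q=1+m_2+\dots+m_k .
\]
These are the number and the mean number of cells of the sub-$k$-trees of $B_1\cup T_2\cup\dots\cup T_k$ that contain $B_1$, so $q\le\frac{Q+1}{2}$ by Lemma~\ref{lem:chain}. The maximality of $\mu(T;C)$ gives
\[
\frac{q+m_0}{QN_0+1}=\iota(C_1,B_1)\ \ge\ \iota=\frac{q+m_1}{QN_1+1}\ \ge\ \frac{q}{Q^2+1}.
\]
The first of these two inequalities, together with~\eqref{eq:rest}, yields
\begin{equation}\label{eq:below}
q-2\iota\ \ge\ \iota(QN_0-1)-m_0\ \ge\ \iota N_0(Q-1)\ \ge\ Q-1,
\end{equation}
while the second yields
\[
q-2\iota\ \le\ q\,\frac{Q^2-1}{Q^2+1}\ \le\ (Q-1)\,\frac{(Q+1)^2}{2(Q^2+1)} .
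\]
The last fraction is less than $1$ unless $Q=1$. Hence $Q=1$, and equality holds throughout~\eqref{eq:below}, and so also in~\eqref{eq:rest}. It follows that $P_1=QN_1=1$, $d=2$ and $\iota_2=\iota_1$. We may now exchange the roles of $B_1$ and $B_2$ to get $P_2=1$. Thus $T$ has exactly two cells, and $n=k+2$.
\end{proof}

\section{Comparing local mean order with global mean order}\label{sec:twice}

This section is devoted to
\twice*

The claim is clear for $T=C$, so let $\ell\ge1$. Call a sub-$k$-tree \emph{nontrivial} if it contains a cell. Let $M$ be the number of nontrivial sub-$k$-trees, and put
\[
E=\sum_{Y\in S(T)}e(Y),\qquad m=\mu^\bullet(T;C).
\]
The factor $2$ comes from the following double count.

\begin{lemma}\label{lem:large}
We have $(m+1)M\le2E$.
\end{lemma}

\begin{proof}
Root $H$ at $C$. For a $k$-clique $D$, let $u_D$ be the number of cells outside $T_D$, and let $S_D=S(T_D;D)\setminus\{D\}$ be the set of nontrivial sub-$k$-trees with top $D$. These sets partition the nontrivial sub-$k$-trees.

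Choose $X\in S(T;C)$ uniformly at random. If $X$ does not contain $D$, it has no cell in $T_D$. Conditioned on $X$ containing $D$, the part $X\cap T_D$ is uniform in $S(T_D;D)$. As $X$ has at most $u_D$ further cells, $m-u_D\le\mu^\bullet(T_D;D)$. Discarding $D$, which has no cells, from $S(T_D;D)$ does not lower this mean. Hence $(m-u_D)|S_D|\le\sum_{Y\in S_D}e(Y)$, and so
\begin{equation}\label{eq:first}
\sum_D(m-u_D)|S_D|\le E .
\end{equation}

Next, $E$ counts the sub-$k$-trees with one marked cell. In each $Y\in S_D$, mark one cell that is a child of $D$. Starting from $Y$, add the $u_D$ cells outside $T_D$ one at a time, in order of their distance from $D$ in $H$. Including $Y$ itself, this gives $u_D+1$ marked sub-$k$-trees. Each of them determines $D$, as the parent of the marked cell, and then $Y$, as its part in $T_D$. Therefore
\begin{equation}\label{eq:second}
\sum_D(u_D+1)|S_D|\le E .
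\end{equation}
Adding~\eqref{eq:first} and~\eqref{eq:second} proves the lemma.
\end{proof}

To make up for the $k\ell+1$ sub-$k$-trees without cells, we need $M$ to be large. This comes down to a fact about ordinary trees.

\begin{lemma}\label{lem:tree}
For every tree $F$ and every vertex $v$ of $F$, we have $|F|\,\mu(F;v)\le N(F)$.
\end{lemma}

\begin{proof}
We use induction, the case $|F|=1$ being clear. Delete an edge $v_1v_2$ with $v_1=v$, leaving trees $F_i\ni v_i$ of order $n_i$. With $N_i=N(F_i;v_i)$ and $\mu_i=\mu(F_i;v_i)$, we have
\[
N(F)=N(F_1)+N(F_2)+N_1N_2,\qquad \mu(F;v)=\mu_1+\frac{N_2}{N_2+1}\,\mu_2 .
\]
Lemma~\ref{lem:chain} with $k=1$ gives $n_i\le N_i$ and $\mu_i\le\frac{N_i+1}{2}$. In particular $n_1N_2-n_2\ge0$, and
\[
(n_1+n_2)\mu(F;v)-n_1\mu_1-n_2\mu_2
=n_2\mu_1+\frac{n_1N_2-n_2}{N_2+1}\,\mu_2
\le\frac{n_2N_1+n_1N_2}{2}\le N_1N_2 .
\]
Since $n_i\mu_i\le N(F_i)$ by induction, the result follows.
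\end{proof}

\begin{lemma}\label{lem:many}
We have $\ell m\le M$.
\end{lemma}

\begin{proof}
Root $H$ at a cell $B\supset C$. Form a tree $F$ on the $\ell$ cells by joining each cell other than $B$ to its grandparent in $H$. Adjacent cells of $F$ share a face, so every subtree of $F$ is the set of cells of a nontrivial sub-$k$-tree. The subtrees containing $B$ correspond exactly to the members of $S(T;B)$. By Lemmas~\ref{lem:tree} and~\ref{lem:index},
\[
M\ge N(F)\ge\ell\,\mu(F;B)=\ell\,\mu^\bullet(T;B)\ge\ell m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twice}]
We have $N(T)=M+k\ell+1$ and $m\le\ell m\le M$. Together with Lemma~\ref{lem:large}, this gives
\[
mN(T)=mM+k\ell m+m\le(2E-M)+kM+M<2E+kN(T).
\]
Dividing by $N(T)$ gives $m<2\mu^\bullet(T)+k$, and adding $k$ gives $\mu(T;C)<2\mu(T)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Lemmas~\ref{lem:tree} and~\ref{lem:many} are needed only because a $k$-clique has no cell to mark. For $k=1$ one can mark the top vertex instead, and the double count alone proves the theorem of Wagner and Wang. Indeed, root a tree $T$ at $v$, let $T_w$ consist of $w$ and its descendants, and put $N_w=N(T_w;w)$ and $u_w=n-|T_w|$. The two arguments in Lemma~\ref{lem:large} give $\mu(T;v)-u_w\le\mu(T_w;w)$ and $(u_w+1)N_w\le N(T;w)$. Consequently,
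\[
\bigl(\mu(T;v)+1\bigr)N(T)\le\sum_wN_w\,\mu(T_w;w)+\sum_wN(T;w)=2\mu(T)N(T),
\]
so every tree satisfies $\mu(T;v)\le2\mu(T)-1$.

\end{document}
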